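# Which boundary feedbacks survive viscosity? Sharp nonlinear stability for the Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a subcritical steady flow of the Saint-Venant equations, with arbitrary slope and friction, stabilized by local boundary feedback. We determine when the feedback still stabilizes the nonlinear equations after a small viscosity $\nu$ is added. It does so if two explicit inequalities on the gains hold. The size of the basin of attraction is then independent of $\nu$, and every decay rate below the inviscid one is attained. If either inequality is strictly violated, there is an instability with growth rate of order $1/\nu$. This solves the nonlinear problem left open by Hayat and Lichtlé, and removes their restrictions on the Froude number, the slope and the friction.

## 1. Introduction and results

We study the viscous Saint-Venant equations on $0<x<L$,
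$$H_t+(HV)_x=0,\qquad V_t+VV_x+gH_x+S_\nu(x,H,V)=\nu\frac{(HV_x)_x}{H},\tag{1}$$
with boundary feedbacks of the type considered in [HL]:
$$V=B^0_\nu(H),\quad V_x=0\quad\text{at }x=0,\qquad\qquad V=B^L_\nu(H,\nu V_x)\quad\text{at }x=L.\tag{2}$$
The source $S$ models slope and friction. The functions $S,B^0,B^L$ are $C^\infty$ in all their arguments, including $\nu\in[0,1]$. The *inviscid problem* is obtained by setting $\nu=0$ and dropping the condition $V_x=0$.

### Previous results

For the inviscid problem, local exponential stabilization in $H^2$ is due to Bastin and Coron [BC] and, for arbitrary slope and friction, to Hayat and Shang [HS1, HS2].

For (1)–(2), the best result known to us is that of Hayat and Lichtlé [HL]. They give sufficient conditions for $L^2$ stability of the *linearized* system for small $\nu$. They assume a flat bottom, a friction of size $O(\nu)$, and $gH<(2+\sqrt2)V^2$, that is, a Froude number above about $0.54$. Their proof gives a decay rate $O(\nu)$. They also show that a Lyapunov function $\int u^TQu\,dx$ must have $Q$ diagonal, which rules out the functions of [HS1, HS2]. They leave the nonlinear problem open.

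Several other results are related.

- The papers [BCH1, BCH2, CL] study the effect of small diffusion on the spectrum of linear constant-coefficient control loops. An example in [BCH1] shows that diffusion can destabilize.
- At fixed viscosity, nonlinear results exist for a closed tank [KK] and for Dirichlet inflow–outflow conditions [MZ]. The latter require spectral stability, which is proved there for small amplitudes.
- Small-viscosity limits on finite time intervals are justified under Evans conditions in [GMWZ].
- Asymptotic stability uniform in the viscosity is proved in [BR] for scalar waves on the line.

### Main theorems

Put $U=(\rho,V)$ with $\rho=\log H$. Fix a steady state $\bar U$ of the inviscid problem that is subcritical:
$$0<\bar a:=\bar V<\bar c:=\sqrt{g\bar H}\quad\text{on }[0,L].$$
Let $a_0,c_0,a_L,c_L$ be the end values of $\bar a,\bar c$. The *gains*, evaluated at $\bar U$ and $\nu=0$, are
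$$\beta_0=-H\partial_HB^0,\qquad \beta_L=H\partial_HB^L,\qquad \kappa=\partial_2B^L .$$
We assume $\beta_0\ne-c_0$ and $\beta_L\neq-c_L$, since otherwise the inviscid problem is ill posed. If $\kappa=0$, we assume that $B^L_\nu$ does not depend on its second argument. This is the case of an unmodified inviscid controller.

Let $\omega=-\sup\operatorname{Re}\lambda\in(-\infty,+\infty]$, where $\lambda$ runs over the eigenvalues of the linearized inviscid problem. This is the exponential decay rate of that problem (see Lemma 5). Our two conditions are
$$\textbf{(In)}\quad \beta_0\notin[-c_0,0],\qquad\quad 
\textbf{(Out)}\quad\begin{cases}\beta_L>-c_L&\text{if }\kappa\le0,\\ \beta_L<-\kappa(c_L^2+N_\kappa)&\text{if }0<\kappa<1/(2c_L),\\ \beta_L<-c_L&\text{if }\kappa\ge1/(2c_L).\end{cases}$$
Here $N_\kappa$ is the positive root of $N^2-(2\tau^2+a_L\tau-c_L^2)N+a_L\tau c_L^2=0$, with $\tau=-1/(2\kappa)$. We say that (In) *fails strictly* if $-c_0<\beta_0<0$, and that (Out) *fails strictly* if the opposite strict inequality holds.

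A *branch* is a family of steady states $U^\nu$ of (1)–(2), for small $\nu>0$, with $U^\nu(0)\to\bar U(0)$. Let $\|\cdot\|$ be the norm of $L^2(0,L)$. For $u=(r,v)=U-U^\nu$, set
$$\|u\|_*=\|u\|+\nu\|u_x\|+\nu^2\|(L-x)v_{xx}\|,\qquad 
\mathcal E_\nu(t)=\|u(t)\|_{C^1}+\sum_{k=0}^2\|\partial_t^ku(t)\|_* .$$
Time derivatives are computed from (1), so $\mathcal E_\nu(t)$ depends only on the state at time $t$. It is the viscous analogue of the $H^2$ functional of the inviscid theory. Initial data are *admissible* if they are smooth and compatible with (2) to all orders. Every element of $U^\nu+C_c^\infty(0,L)$ is admissible.

**Theorem 1 (uniform nonlinear stability).** *Assume $\omega>0$, (In) and (Out). Then there is a branch with $\|U^\nu-\bar U\|_\infty=O(\nu)$. For every branch and every $0<\gamma<\omega$, there are $\nu_0,\delta,C>0$ with the following property. For all $0<\nu\le\nu_0$, admissible data with $\mathcal E_\nu(0)\le\delta$ generate a unique global smooth solution of (1)–(2), and*
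$$\mathcal E_\nu(t)\le Ce^{-\gamma t}\,\mathcal E_\nu(0)\qquad(t\ge0).\tag{3}$$
*Moreover, for $u(0)\in C_c^\infty(0,L)$ we have $\mathcal E_\nu(0)\le C\sum_{j=0}^4\nu^j\|u(0)\|_{H^{2+j}}$ whenever this sum is at most $1$.*

**Theorem 2 (sharpness).** *Consider the linearization of (1)–(2) about any branch.*

*(a) Every inviscid eigenvalue is a limit of viscous eigenvalues as $\nu\to0$.*

*(b) If (In) or (Out) fails strictly, there are viscous eigenvalues $\lambda_\nu$ with $\nu\lambda_\nu\to\lambda_*$ and $\operatorname{Re}\lambda_*>0$.*

*(c) If $\gamma\ge0$ and a viscous eigenvalue has $\operatorname{Re}\lambda>-\gamma$, then (3) fails for that $\nu$, whatever $C$ and $\delta$ are.*

Thus nonlinear exponential stability, uniform in small $\nu$, is **equivalent** to $\omega>0$ together with (In) and (Out), and the optimal rate is $\omega$. The only undecided cases are $\beta_0=0$ and equality in the middle line of (Out).

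**Corollary 3 (the problem of [HL]).** *For the flat channel of [HL], with any subcritical Froude number, $\omega>0$ if and only if $(\beta_0+\beta_L)(\bar c^2+\beta_0\beta_L)>0$. All gains allowed by [HL, Theorem 3.1] in the limit $\nu\to0$ satisfy the hypotheses of Theorem 1.*

**Corollary 4 (general channels).** *Suppose $g\partial_VS_0\ge V\partial_HS_0$ along $\bar U$. This holds for any slope and any friction $C_fV^m/H^n$ with $C_f,m,n\geq0$. Let $\kappa=0$ and $a_0<\beta_0<c_0^2/a_0$.*

- *If $\beta_L>-a_L$, Theorem 1 applies.*
- *If $\beta_L<-c_L^2/a_L$, the inviscid problem is exponentially stable, but the viscous problem is unstable for every small $\nu>0$.*

So every such subcritical flow can be stabilized uniformly in $\nu$. Of the two inviscid ranges of downstream gains, exactly one survives viscosity.

### Method

The obstruction found in [HL] disappears once the effective velocity $v+\nu r_x$ of Bresch and Desjardins [BD] is used. We average two energies, in the spirit of [BDZ], and find that *each Riemann invariant separately* satisfies a dissipative identity, equation (18). Arbitrary inviscid weights can therefore be used.

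The resulting boundary terms have no sign. We control them by explicit half-line estimates, and this is where the Lopatinski-type conditions (In) and (Out) enter. Lower-order terms are controlled by inviscid stability. This combination of a high-order damping estimate with linear decay follows a familiar pattern; see [MZ].

## 2. Preliminaries

Write $\|\cdot\|_T$ and $|\cdot|_T$ for the norms of $L^2((0,T)\times(0,L))$ and $L^2(0,T)$. Put $\|f\|_\nu=\|f\|+\nu\|f_x\|$, and let $\|f\|_{\nu,T}$ be its $L^2(0,T)$ norm. Let $\zeta=L-x$ and $e_\nu=e^{-\alpha x/\nu}$, where $\alpha=\frac12\min(\bar c^2/\bar a-\bar a)>0$. Unless stated otherwise, constants do not depend on $\nu$ or $T$.

The inequality $\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$ gives
$$\sqrt\nu\|f\|_\infty\le C\|f\|^{1/2}\|f\|_\nu^{1/2},\quad \|fh\|_\nu\le C\|f\|_{H^1}\|h\|_\nu,\quad \|e_\nu f\|\le C\nu^{1/4}(\|f\|+\sqrt\nu\|f_x\|).\tag{4}$$

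In the unknown $U$, system (1) reads
$$U_t+AU_x+(0,S_\nu)=(0,\nu V_{xx}),\qquad A=\begin{pmatrix}a&1\\c^2&a\end{pmatrix},\quad a=V,\quad c^2=gH-\nu V_x.\tag{5}$$

### The inviscid problem

Its linearization is $u_t+\bar Au_x+M(x)u=0$, with $v=-\beta_0r$ at $0$ and $v=\beta_Lr$ at $L$. In the variables $R_\pm=v\pm\bar cr$ it becomes
$$\partial_tR_\pm+a_\pm\partial_xR_\pm+m_\pm R_\pm+n_\pm R_\mp=0,\qquad R_+(0)=\ell_0R_-(0),\quad R_-(L)=\ell_LR_+(L),\tag{6}$$
where $a_\pm=\bar a\pm\bar c$ and $\ell_j=(\beta_j-c_j)/(\beta_j+c_j)$.

**Lemma 5.** *Let $\gamma<\gamma'<\omega$.*

*(a) There are smooth weights $p_\pm>0$ such that*
$$(p_\pm a_\pm)'=2(m_\pm-\gamma')p_\pm,\qquad (p_+a_+\ell_0^2+p_-a_-)(0)<0<(p_+a_++p_-a_-\ell_L^2)(L).\tag{7}$$

*(b) Suppose $Y_t+\bar AY_x+(M-\gamma)Y=h$, and that $Y$ satisfies the boundary conditions up to errors $\varphi(t)$. Then $\|Y\|_T\le C(\|Y(0)\|+\|h\|_T+|\varphi|_T)$.*

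*(c) Define*
$$\mathcal Q(u)=\sup_{t\le T}\Big|\int_0^t\!\!\int_0^L(p_+n_++p_-n_-)(v^2-\bar c^2r^2)\Big|.$$
*For smooth $Y$ as in (b),*
$$\mathcal Q(Y_t-\gamma Y)\le C\Big(\sup_{t\le T}\|Y\|\|Y_x\|+\sum_{x=0,L}|Y|_T|Y_t|_T+(\|Y\|_T+\|h\|_T)(\|Y\|_T+\|Y_t\|_T)\Big).$$

*Proof.* (a) Call (6) with $n_\pm=0$ the diagonal system. Its eigenvalues solve
$$\ell_0\ell_L\exp\Big(-\sum_\pm\int_0^L\frac{m_\pm+\lambda}{|a_\pm|}\Big)=1.$$
They form an arithmetic progression on a line $\operatorname{Re}\lambda=-\omega_d$. If $\ell_0\ell_L=0$ there are none, and we set $\omega_d=\infty$.

Solve both eigenvalue ODEs from $R(0)=(\ell_0,1)$. In Duhamel's formula, the coupling terms carry the factors $\exp(\pm\lambda\int(1/a_+-1/a_-))$. One integration by parts shows that the two solutions differ by $O(1/|\operatorname{Im}\lambda|)$ in vertical strips. By Rouché's theorem, $\omega\le\omega_d$.

Now take $p_\pm=C_\pm|a_\pm|^{-1}\exp(2\int_0^x(m_\pm-\gamma')/a_\pm)$. The ratio $C_+/C_-$ can be chosen to satisfy both inequalities in (7) precisely when $\gamma'<\omega_d$.

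(b) The weighted energy $\int\sum p_\pm R_\pm^2$ proves (b) for the diagonal system, and shows that its growth bound is at most $-\omega_d$. By [NRL], the $L^2$ semigroups of (6) and of the diagonal system differ by a compact operator. The essential growth bound of (6) is thus at most $-\omega_d\le-\omega$, so its growth bound is $-\omega$. Subtract from $Y$ the solution of the diagonal system with the same data, and apply Duhamel's formula to the difference.

(c) The Riemann components satisfy $\partial_xY_\pm=-\partial_tY_\pm/a_\pm+O(|Y|+|h|)$. Hence
$$\partial_t(Y_+\partial_xY_-)-\partial_x(Y_+\partial_tY_-)=\Big(\frac1{a_+}-\frac1{a_-}\Big)\partial_tY_+\,\partial_tY_-+O\big((|Y|+|h|)|Y_t|\big).$$
Multiply by $(p_+n_++p_-n_-)/(1/a_+-1/a_-)$ and integrate by parts. ∎

### Viscous steady states

**Lemma 6.** *Every branch satisfies, uniformly in $x$,*
$$|U^\nu-\bar U|=o(1),\quad |U^\nu_x-\bar U_x|\le o(1)+Ce_\nu,\quad \nu^j|\partial_x^{j+1}U^\nu|\le C_j(\nu+e_\nu)\quad(j\ge1).\tag{8}$$
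*If $\omega>0$, there is a branch with $\|U^\nu-\bar U\|_\infty=O(\nu)$.*

*Proof.* With $y=V_x$ and $\Gamma=gH/V-V$, the steady equations are
$$U'=(-y/V,\,y),\qquad \nu y'=-\Gamma y+S_\nu+\nu y^2/V,\qquad y(0)=0.$$
Inviscid profiles solve the first equation with $y=S_0/\Gamma$.

Start from $U(0)$ near $\bar U(0)$. As long as $U$ stays near $\bar U$ and $|y|$ stays below a large fixed constant, $w=y-S_\nu/\Gamma$ satisfies $\nu w'+\Gamma w=O(\nu)$, with $\Gamma\ge\alpha$. Thus $|w|\le|w(0)|e_\nu+C\nu$ and $\|w\|_{L^1}=O(\nu)$. By Gronwall's lemma, $U$ is within $O(\nu)$ of the inviscid profile with the same initial value. The two restrictions therefore persist on $[0,L]$. This gives (8) up to $j=1$, and applying $\nu\partial_x$ repeatedly to the ODE gives the rest.

Finally, parametrize the inflow condition by $\rho(0)$. The mismatch in the outflow condition is continuous in $\rho(0)$ and within $O(\nu)$ of the inviscid mismatch. The latter has a simple zero at $\bar\rho(0)$, because $0$ is not an eigenvalue. The intermediate value theorem gives the branch. ∎

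## 3. Two half-line problems

Fix constants $0<a<c$. They will be $(a_0,c_0)$ at the inflow and $(a_L,c_L)$ at the outflow. Consider
$$r_t+ar_y+v_y=F_1,\qquad v_t+av_y+c^2r_y-v_{yy}=F_2.\tag{9}$$
For $F=0$, it has the solutions $e^{\Lambda(s)t+\xi(s)y}(1,s)$, where
$$\xi(s)=\frac{c^2}s-s,\qquad \Lambda(s)=-(a+s)\xi(s)=\frac{(s^2-c^2)(s+a)}s .$$
For $s=\tau+i\tau'$,
$$\operatorname{Re}\Lambda=\tau^2-\tau'^2-c^2+a\tau\Big(1-\frac{c^2}{|s|^2}\Big),\qquad \operatorname{Re}\xi=\tau\Big(\frac{c^2}{|s|^2}-1\Big).\tag{10}$$

Let $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. The roots $s_1,s_2,s_3$ of $\Lambda(s)=\lambda$ have sum $-a$ and product $ac^2$. By (10), none lies on the imaginary axis or on the circle $|s|=c$. As $\lambda\to\infty$,
$$s_1\sim\sqrt\lambda,\qquad s_2\sim-ac^2/\lambda,\qquad s_3\sim-\sqrt\lambda.$$
By connectedness, for all such $\lambda$,
$$\operatorname{Re}s_1>0,\ |s_1|>c;\qquad \operatorname{Re}s_2<0,\ |s_2|<c;\qquad \operatorname{Re}s_3<0,\ |s_3|>c.$$
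At $\lambda=0$ the roots are $c,-a,-c$. So they are simple and analytic on the closed right half-plane.

For $\lambda\neq0$, the exponents $\xi_j=\xi(s_j)$ satisfy $\operatorname{Re}\xi_{1},\operatorname{Re}\xi_2<0<\operatorname{Re}\xi_3$. Moreover,
$$|\operatorname{Re}\xi_1|,\ |\operatorname{Re}\xi_3|\ge C^{-1}\min(|\lambda|^2,|\lambda|^{1/2}),\qquad|\operatorname{Re}\xi_2|\ge C^{-1}.\tag{11}$$
Near $\lambda=0$, the first bound follows by taking real parts in $\lambda=-(a\pm c)\xi+\xi^2/2+O(\xi^3)$. At infinity, use the asymptotics above and $a\xi_2=s_2^2-c^2-\lambda$. Compactness covers the remaining $\lambda$.

The range of $s_3$ is
$$\Sigma=\{s:\operatorname{Re}s<0,\ |s|\ge c,\ \operatorname{Re}\Lambda(s)\ge0\}.$$
By (10), $\tau^2\ge c^2+\tau'^2$ on $\Sigma$, and $\Sigma\cap\mathbb R=(-\infty,-c]$. Define
$$\Delta_0(s)=c^2/s-\beta_0,\qquad \Delta_L(s)=s-\beta_L+\kappa(s^2-c^2).$$

**Lemma 7.** *Under (In), $|\Delta_0|\ge C^{-1}$ on $\Sigma$. Under (Out), $|\Delta_L|\ge C^{-1}(|s|+|\kappa||s|^2)$ on $\Sigma$. If either condition fails strictly, the corresponding function has a zero in $\Sigma$ with $\operatorname{Re}\Lambda>0$.*

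*Proof.* The statements on $\Delta_0$ are immediate. For $\Delta_L$ it suffices to locate its zeros. For $\kappa\neq0$, nonreal zeros have real part $\tau=-1/(2\kappa)$.

If $\kappa\le0$ or $\kappa\ge1/(2c)$, there is therefore no nonreal zero in $\Sigma$. On $(-\infty,-c]$, the function $\Delta_L$ is increasing in the first case and decreasing in the second. Since $\Delta_L(-c)=-c-\beta_L$, the claim follows.

Let $0<\kappa<1/(2c)$, so that $\tau<-c$. The product of the zeros is $N=-c^2-\beta_L/\kappa$. If $N\le\tau^2$, there is a real zero below $-c$. If $N>\tau^2$, the zeros have $|s|^2=N>c^2$, and (10) gives
$$\operatorname{Re}\Lambda=-\frac{N^2-(2\tau^2+a\tau-c^2)N+a\tau c^2}{N}.$$
This has the sign of $N_\kappa-N$. Finally, $N_\kappa>\tau^2$ because $\Lambda(\tau)>0$. ∎

Let $J\phi(t)=\int_0^te^{-(t-t')}\phi(t')\,dt'$. In the next lemma, space norms are taken on the half-line and traces at $y=0$.

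**Lemma 8.** *Let $u$ be a smooth solution of (9) for $0\le t\le T$, with bounded support in $y$.*

*(a) On $y\ge0$, assume (In) and $v_y(t,0)=0$. With $\varphi=(v+\beta_0r)|_{y=0}$,*
$$|r_t|_T\le C\big(\|F\|_T+\|\partial_yF_2\|_T+|\varphi'|_T+\|r(0)\|_{H^1}+\|v(0)\|_{H^2}\big).$$

*(b) On $y\le0$, assume (Out). With $\varphi=(v-\beta_Lr-\kappa v_y)|_{y=0}$,*
$$|Jr_t|_T+|Jv_y|_T+|\kappa||v_y|_T\le C\big(\|F\|_T+|\varphi|_T+\|u(0)\|_{H^1}\big).$$

*Proof.* **Reduction to zero initial data.** Extend $u$ smoothly to $t\geq0$ with compact support, keeping $v_y(t,0)=0$ in (a), and extend $F,\varphi$ accordingly. Subtract $e^{-t}(r(0),e^{t\partial_y^2}v(0))$, where the heat semigroup has Neumann boundary conditions.

By the energy estimates for the heat equation, the resulting changes in $F$, $\varphi$ and the traces are bounded, in the norms above, by the stated norms of $u(0)$. There is one exception in (a). There, $F_2$ acquires a term $e^{-t}\phi(y)$, with $\phi=-c^2r_y(0,\cdot)$ controlled only in $L^2$. We treat this term separately. In (a) we now also have $\varphi(0)=0$.

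Take Laplace transforms in time, and define
$$\mathcal F_s=(a+s)(c^2\hat r/s+\hat v)-\hat v_y.$$
If $\Lambda(s)=\lambda$, then (9) and $s+\xi=c^2/s$ give
$$\partial_y\mathcal F_s=\xi(s)\mathcal F_s+c^2\hat F_1/s+\hat F_2.\tag{12}$$
We will express each required trace as a bounded analytic multiplier on $\operatorname{Re}\lambda>0$ applied to the data. By the Paley–Wiener theorem, such multipliers are causal and bounded on $L^2$. This gives the estimates on $[0,T]$, independently of the extension.

**(a)** Integrating (12) with $s=s_3$ gives, at $y=0$,
$$-(a+s)\big(\Delta_0(s)\hat r+\hat\varphi\big)=\int_0^\infty e^{-\xi_3y}(c^2\hat F_1/s+\hat F_2)\,dy.$$
Both $|a+s|$ and $|s|$ are comparable to $(1+|\lambda|)^{1/2}$. Use Cauchy–Schwarz and (11). For $|\lambda|\ge1$, bound the integral of $\hat F_2$ instead by $\|\hat F_2\|_\infty/\operatorname{Re}\xi_3$. We get
$$|\lambda\hat r|\le C\big(|\lambda\hat\varphi|+\|\hat F_1\|+\|\hat F_2\|_{H^1}\big).$$
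The exceptional term contributes at most $C(1+|\lambda|)^{-3/4}\|\phi\|$ to $|\lambda\hat r|$. This is uniformly square integrable on vertical lines, which proves (a).

**(b)** For $j=1,2$, equation (12) gives
$$Z_j:=\mathcal F_{s_j}|_{y=0}=\int_{-\infty}^0e^{-\xi_jy}(c^2\hat F_1/s_j+\hat F_2)\,dy.$$
Put $s=s_3$ and
$$X_0=\frac{Z_2-Z_1}{s_1-s_2},\qquad X_1=\frac{s_1Z_1-s_2Z_2}{s_1-s_2}.$$
The formulas for the sum and product of the roots give
$$\hat v=s\hat r-X_0,\qquad \hat v_y=c^2\hat r-s\hat v-X_1=(c^2-s^2)\hat r+(sX_0-X_1).\tag{13}$$
The boundary condition therefore reads
$$\Delta_L(s)\hat r=\hat\varphi+X_0+\kappa(sX_0-X_1).$$
Let $G=\|\hat F\|+|\hat\varphi|$.

For bounded $\lambda$, (11) gives $|\lambda Z_1|+|Z_2|\le CG$. Moreover,
$$sX_0-X_1=\frac{(s+s_2)Z_2-(s+s_1)Z_1}{s_1-s_2},$$
and both $s+s_1$ and $c^2-s^2$ are $O(\lambda)$. Hence $|\lambda\hat r|+|\hat v_y|\le CG$.

For large $\lambda$, we have $|Z_1|\le CG$ and $|Z_2|\le C|\lambda|G$. So $|X_0|\le C|s|G$ and $|X_1|\le CG$, and Lemma 7 gives $|\hat r|\le CG$. From (13) and the boundary condition,
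$$(1+\kappa s)\hat v_y=(c^2-\beta_Ls)\hat r-s\hat\varphi-X_1 .$$
Thus $|\hat v_y|\le CG$ if $\kappa\ne0$, and $|\hat v_y|\le C|\lambda|^{1/2}G$ if $\kappa=0$. Since $J$ has symbol $1/(1+\lambda)$, (b) follows. ∎

## 4. A linear estimate uniform in the viscosity

Assume the hypotheses of Theorem 1, and fix $\gamma<\gamma'<\omega$. Let $A$ be the matrix in (5), now with given smooth functions $a(t,x)$ and $c(t,x)$. Consider
$$\begin{gathered}u_t+Au_x+(M-\gamma)u-(0,\nu v_{xx})=f,\\
v=-\beta_0r+\varphi_0,\quad v_x=0\quad(x=0),\qquad v=\beta_Lr+\tilde\kappa(t)\nu v_x+\varphi_L\quad(x=L).\end{gathered}\tag{14}$$
For a fixed $K$, we assume
$$\begin{gathered}|a-\bar a|+|c-\bar c|+|a_t|+|c_t|\le\varepsilon,\qquad |a_x-\bar a_x|+|c_x-\bar c_x|\le\varepsilon+Ke_\nu,\\ \nu|c_{xx}|\le K,\qquad|\tilde\kappa-\kappa|+|\tilde\kappa'|\le\varepsilon|\kappa|,\qquad\nu^{1/4}\le\varepsilon.\end{gathered}\tag{15}$$
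The solution and the data are measured by
$$\mathcal N(u)=\sup_{t\le T}\|u\|_*+\|u\|_T+\sqrt\nu\|u_x\|_T+\nu^{3/2}\|v_{xx}\|_T+\sum_{x=0,L}|(u,\nu u_x,\nu r_t)|_T,$$
$$d=\|u(0)\|_*+\|f\|_{\nu,T}+|(\varphi,\nu\varphi')|_T+\sqrt\nu\,|\varphi(0)|.$$

**Proposition 9.** *There are $\varepsilon_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, smooth solutions of (14) satisfy*
$$\mathcal N(u)^2\le C\big(d^2+\mathcal Q(u)\big).$$

*Proof.* Constants do not depend on $\varepsilon$. Write $\mathcal N=\mathcal N(u)$, $z=\nu r_x$, $F=f-(M-\gamma)u$, and
$$\Theta=d+\sup_{t\le T}(\|u\|+\|z\|)+\|u\|_T+\sqrt\nu\|u_x\|_T+\sum_{x=0,L}|(u,z)|_T.$$
Then $\|F\|_{\nu,T}\le C\Theta$. By (4), at each endpoint,
$$\nu r_t+az+\nu v_x=\nu F_1,\qquad|\nu F_1|_T\le C\sqrt\nu\,\Theta.\tag{16}$$

**Step 1: $\mathcal N\le C\Theta$.** For any smooth $w$,
$$\nu\|w_t\|^2+\nu^3\|w_{xx}\|^2+\nu^2\frac d{dt}\|w_x\|^2=\nu\|w_t-\nu w_{xx}\|^2+2\nu^2[w_tw_x]_0^L .$$
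First take $w=v$. By (14), $\sqrt\nu\|v_t-\nu v_{xx}\|_T\le C\Theta$. With $\psi=\nu v_x(t,L)$, the boundary term equals
$$2\psi(\beta_L\nu r_t+\nu\varphi_L')+\nu(\tilde\kappa\psi^2)'+\nu\tilde\kappa'\psi^2.$$
We have $|\psi|_T^2\le2\nu^2\|v_x\|_T\|v_{xx}\|_T\le2\Theta\,\nu^{3/2}\|v_{xx}\|_T$. If $\kappa\ne0$, the boundary condition and (4) also give $\nu\psi^2\le C(\|u\|\|u\|_\nu+d^2)$ at each time. By (16) and Young's inequality,
$$\sup_{t\le T}\nu\|v_x\|+\nu^{3/2}\|v_{xx}\|_T+\sum_{x=0,L}|(\nu v_x,\nu r_t)|_T\le C\Theta.$$

Next put $\sigma=c^2r-\nu v_x$. It satisfies
$$\sigma_t-\nu\sigma_{xx}=(c^2r)_t+\nu\partial_x\big(av_x-F_2-(c^2)_xr\big).$$
Hence $w=\zeta\sigma$ obeys $\sqrt\nu(\|w_t-\nu w_{xx}\|_T+\|w_x\|_T)\le C\Theta$. It vanishes at $L$. At $0$ it equals $Lc^2r$, so $|\nu w_t|_T\le C\Theta$ there. The same identity and trace inequality give $\sup_t\nu\|w_x\|\le C\Theta$. This bounds $\nu^2\|\zeta v_{xx}\|$ and completes Step 1.

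**Step 2: the viscous traces are small.** Put $\Xi=d+\varepsilon\mathcal N$, and let $J_\nu\phi=\nu^{-1}\int_0^te^{-(t-t')/\nu}\phi(t')\,dt'$. We claim that
$$|z|_T\le C\Xi\ \text{ at }0,\qquad |J_\nu z|_T+|J_\nu\psi|_T+|\kappa||\psi|_T\le C\Xi\ \text{ at }L.\tag{17}$$
Let $b\in\{0,L\}$. Take a cutoff $\chi$ equal to $1$ near $b$, supported within distance $\varepsilon$ of $b$, with $|\chi^{(j)}|\le C\varepsilon^{-j}$. Set
$$\tilde u=\chi\,(c^2r/c_b^2,\ v).$$
Let $\tilde F=\tilde u_t+\bar A(b)\tilde u_x-(0,\nu\tilde v_{xx})$. On the support of $\chi$ we have $|a-a_b|+|c-c_b|\le C\varepsilon$. Direct computation gives
$$|\tilde F_1|\le C(|f|+\varepsilon|u_x|+\varepsilon^{-1}|u|),$$
$$\tilde F_2=\chi F_2+\chi(a_b-a)v_x+a_b\chi'v+(\chi c^2)_xr-\nu(2\chi'v_x+\chi''v).$$
The factor $c^2/c_b^2$ has removed $r_x$ from $\tilde F_2$. Since $\sqrt\nu/\varepsilon\le\varepsilon$,
$$\sqrt\nu\big(\|\tilde F_1\|_T+\|\tilde F_2\|_{\nu,T}\big)\le C\Xi.$$
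The errors $\tilde\varphi$ in the constant-coefficient boundary conditions satisfy $|\nu\tilde\varphi_0'|_T+|\tilde\varphi_L|_T\le C\Xi$.

Now apply Lemma 8 in the variables $t/\nu$ and $(x-b)/\nu$. It bounds $|\nu r_t|_T$ at $0$, and $|J_\nu(\nu r_t)|_T+|J_\nu\psi|_T+|\kappa||\psi|_T$ at $L$, by $C\Xi$. Together with (16), this proves (17).

**Step 3: the energy identity.** Let $D=\partial_t+a\partial_x$ and $R_\pm=v\pm cr$. Then
$$DR_\pm\pm c\,\partial_xR_\pm=\nu v_{xx}+G_\pm,\qquad Dz=-\nu v_{xx}+Z,$$
where $G_\pm=F_2\pm cF_1+(cc_x\pm Dc)r$ and $Z=\nu\partial_xF_1-a_xz$. Comparing with (6) and using (15),
$$G_\pm=-(m_\pm-\gamma)R_\pm-n_\pm R_\mp+O\big(|f|+(\varepsilon+e_\nu)|u|\big).$$

Write $R=R_\pm$. Multiply the equation for $R$ by $R$, multiply the equation for $R+z$ by $R+z$, and add. Since $v_x\pm cr_x=R_x\mp c_xr$, we obtain
$$\tfrac12D\big(R^2+(R+z)^2\big)\pm c(R^2)_x-\nu(Rv_x)_x+\nu R_x^2=(2R+z)G_\pm+(R+z)Z\pm\nu c_xrR_x.\tag{18}$$

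Call a term *negligible* if its integral up to any time $t\le T$ is $O(\Xi^2+\mathcal N^{3/2}\Xi^{1/2})$. This includes terms whose integral is $O(\mathcal N\Xi)$. Note that $\|z\|_T+\|Z\|_T+\|e_\nu u\|_T\le C\Xi$, by (4).

Multiply (18) by $p_\pm$, sum over the signs, integrate in $x$, and use (7). Up to negligible terms,
$$\begin{aligned}\frac d{dt}\int\sum_\pm\frac{p_\pm}2\big(R_\pm^2+(R_\pm+z)^2\big)&+\int\sum_\pm p_\pm\big(2(\gamma'-\gamma)R_\pm^2+\nu(\partial_xR_\pm)^2\big)+[\Phi]_0^L\\&=-2\int(p_+n_++p_-n_-)(v^2-\bar c^2r^2),\end{aligned}$$
where
$$\Phi=\sum_\pm p_\pm\Big((a\pm c)R_\pm^2+aR_\pm z+\frac a2z^2-\nu R_\pm v_x\Big).$$
Insert the boundary conditions and use (7) and (17). Up to negligible terms,
$$-\Phi(0)=\theta_0r^2,\qquad \Phi(L)=\theta_1r^2+\theta_2z^2+r(\theta_3z+\theta_4\psi),$$
with constants $\theta_0,\theta_1,\theta_2>0$ and $\theta_3,\theta_4\in\mathbb R$.

The last term is also negligible. Indeed, for $\phi=z(\cdot,L)$ or $\phi=\psi$, we have $\phi=J_\nu\phi+\nu(J_\nu\phi)'$. Therefore
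$$\int_0^tr\phi=\int_0^t(r-\nu r_t)J_\nu\phi+\nu\,r(t)J_\nu\phi(t).$$
The integral on the right is $O(\mathcal N\Xi)$ by (17). For the last product, use $\nu r(t)^2\le C\mathcal N^2$ and
$$\nu|J_\nu\phi(t)|^2\le2|J_\nu\phi|_T|\phi|_T\le C\Xi\mathcal N.$$

The traces of $v$ are controlled by those of $r$ and by $\Xi$. Integrating in time, we conclude that
$$\Theta^2\le C\big(\mathcal Q(u)+\Xi^2+\mathcal N^{3/2}\Xi^{1/2}\big).$$
Step 1 and Young's inequality give $\mathcal N^2\le C(\mathcal Q(u)+d^2+\varepsilon^2\mathcal N^2)$. Take $\varepsilon_0$ small. ∎

## 5. Proof of Theorem 1

The branch is given by Lemma 6. Local existence and uniqueness are proved in the Appendix.

Let $U$ be a smooth solution on $[0,T]$ with $\mathcal E_\nu\le\delta_1$. We will choose $\varepsilon$ small, and then $\delta_1$ and $\nu_0$ small in terms of $\varepsilon$. The constants $C$ do not depend on these choices. Let $a,c$ be as in (5), and put
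$$u_k=(r_k,v_k)=\partial_t^k(U-U^\nu),\qquad E=\sum_{k\le2}\|u_k\|_\nu,\qquad \mathcal N_k=\mathcal N(e^{\gamma t}u_k),\qquad\mathcal N=\sum_{k\le2}\mathcal N_k .$$
Note that $\sup_te^{\gamma t}E+|e^{\gamma t}E|_T\le C\mathcal N$.

**Step 1: space derivatives.** Let $\tilde\rho=\rho^\nu$ for $k=0$, and $\tilde\rho=\rho$ for $k\ge1$. For $k=0,1$, system (5) gives
$$a\,\partial_xr_k+\partial_xv_k=-r_{k+1}-\tilde\rho_xv_k,\qquad \nu\partial_x^2v_k+(\nu\tilde\rho_x-a)\partial_xv_k-c^2\partial_xr_k=v_{k+1}+O(|u_k|).$$
Eliminate $\partial_xr_k$. With $\Gamma=c^2/a-a$, the function $y=\partial_xv_k$ solves
$$\nu y_x+(\Gamma+\nu\tilde\rho_x)y=O(|u_k|+|u_{k+1}|),\qquad y(0)=0.$$
The coefficient of $y$ is at least $\alpha$. Hence, for $p=2,\infty$,
$$\|\partial_xu_k\|_{L^p}+\nu\|\partial_x^2v_k\|_{L^p}\le C(\|u_k\|_{L^p}+\|u_{k+1}\|_{L^p}).$$
Use this first with $p=2$, and then with $k=0$ and $p=\infty$. Differentiating the first equation in $x$ then bounds, in turn, $\nu\|\partial_x^2r_0\|$, $\nu\|\partial_x^2r_1\|$ and, by (4), $\nu\|\partial_x^2r_0\|_\infty$. Altogether,
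$$\|u_0\|_{C^1}+\nu\|\partial_x^2u_0\|_\infty+\|u_1\|_\infty+\|\partial_xu_1\|_\nu+\sqrt\nu\|\partial_xu_1\|_\infty\le CE.\tag{19}$$
Differentiating (5) in $x$ now shows that $\nu^2V_{xxx}$ is bounded. Together with (8), this shows that $a$ and $c$ satisfy (15) with a fixed $K$.

**Step 2: the source terms.** Define $f^k=\partial_tu_k+A\partial_xu_k+Mu_k-(0,\nu\partial_x^2v_k)$. Subtracting the steady equation for $k=0$, or differentiating (5) in time for $k=1,2$, gives
$$f^k=b^ku_k+(0,\nu\tilde\rho_x\partial_xv_k)+q^k,\qquad q^0=q^1=0,\quad q^2=-2A_t\partial_xu_1+Q(u_1,u_1).$$
Here $b^k$ is the difference between $M$ and the actual zero-order coefficient, and $Q$ is a bilinear map. By (8) and (19),
$$|b^k|+\nu|\partial_xb^k|\le C(\varepsilon+e_\nu),\qquad |Q|+\nu|Q_x|\le C,\qquad\|A_t\|_{H^1}\le CE.$$
Thus (4) gives $\|q^2\|_\nu\le CE^2$, and
$$\|e^{\gamma t}f^k\|_{\nu,T}\le C\varepsilon\mathcal N.\tag{20}$$

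The same operations on (2) give the boundary conditions in (14). There $\tilde\kappa=\partial_2B^L_\nu$, averaged along a segment when $k=0$, and (15) holds for $\tilde\kappa$.

The boundary errors have the form $b(t)r_k$ with $|b|+|b'|\le\varepsilon$. For $k=2$ there is also a quadratic form in $(r_1,\nu\partial_xv_1)$, whose coefficients are bounded in $C^1$. This vector is $O(E)$ by (19), and its time derivative $(r_2,\nu\partial_xv_2)$ is among the traces in $\mathcal N_2$.

So $e^{\gamma t}u_k$ solves (14) with $d\le C\Xi$, where now $\Xi=\mathcal E_\nu(0)+\varepsilon\mathcal N$. By Proposition 9,
$$\mathcal N_k^2\le C\big(\Xi^2+\mathcal Q(e^{\gamma t}u_k)\big),\qquad k=0,1,2.\tag{21}$$

**Step 3: the lower derivatives almost solve the inviscid problem.** Let $k=0,1$. Eliminating $\partial_xr_k$ from the definition of $f^k$ gives
$$\nu y_x+\Gamma y=G+O(|f^k|),\qquad y=\partial_xv_k.$$
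Here $G$ is linear in $(u_k,u_{k+1})$, with coefficients uniformly Lipschitz in $x$. The function $\tilde y=y-G/\Gamma$ solves $\nu\tilde y_x+\Gamma\tilde y=O(|f^k|)-\nu(G/\Gamma)_x$. Consequently,
$$\nu\|\partial_x^2v_k\|\le C(\|\tilde y\|+\|f^k\|)\le C\big(\|f^k\|+\sqrt\nu\,|G(t,0)|+\nu\|G\|_{H^1}\big).$$
By (19) and (20), $Y^k=e^{\gamma t}u_k$ therefore solves the equation of Lemma 5(b) with $\|h\|_T\le C\varepsilon\mathcal N$. For $k=0$, the boundary errors are also $O(\varepsilon\mathcal N)$ in $L^2(0,T)$, since $\nu|\partial_xv_0|\le C\nu E$.

Lemma 5(b) gives $\mathcal Q(Y^0)\le C\|Y^0\|_T^2\le C\Xi^2$. Since $e^{\gamma t}u_{k+1}=Y^k_t-\gamma Y^k$, Lemma 5(c) gives
$$\mathcal Q(e^{\gamma t}u_{k+1})\le C\mathcal N(\mathcal N_k+\Xi),\qquad k=0,1.$$
Insert these bounds in (21). For every $\eta>0$,
$$\mathcal N_0\le C\Xi,\qquad \mathcal N_{k+1}\le\eta\mathcal N+C_\eta(\mathcal N_k+\Xi).$$
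Choose $\eta$ first for $k=1$, and then a smaller one for $k=0$. This yields $\mathcal N\le C\Xi$. Fixing $\varepsilon$ small gives $\mathcal N\le C\mathcal E_\nu(0)$, and with (19) this is (3) on $[0,T]$.

Take $\delta$ much smaller than $\delta_1$. By continuity, $\mathcal E_\nu\le\delta_1$ and (3) hold on the whole interval of existence $[0,T_*)$.

**Step 4: $T_*=\infty$.** Suppose $T_*<\infty$. In this step, the constants $C_k$ may depend on $\nu$, $T_*$ and the data. We show by induction that each $\mathcal N_k$ stays bounded as $T\uparrow T_*$.

Let $k\ge3$, and assume this for smaller indices. Solving the time-differentiated equations for $\partial_x^2v_j$ and $\partial_xr_j$ gives, successively for $j\le k-1$,
$$\|u_j\|_{H^2}\le C_k(1+\|u_{j+1}\|_{H^1}).$$

In $f^k$ and in the boundary errors, the terms containing $u_k$ are the same as in Step 2. They contribute $C\varepsilon\mathcal N_k$ to $d$, with $C$ independent of $k$. The other terms of $f^k$ are products with at most one factor of index $k-1$. Their $H^1$ norm is thus at most $C_k(1+\|u_k\|_{H^1})$. The other boundary terms and their time derivatives are bounded by
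$$C_k(1+|r_k|+|\partial_xv_k|+|\partial_xv_{k-1}|^2).$$
Use $|\partial_xv_j|^2\le2\|\partial_xv_j\|\|\partial_x^2v_j\|$ and Young's inequality. Proposition 9 gives
$$\mathcal N_k^2\le C_k\Big(1+\int_0^T\|u_k\|_{H^1}^2\,dt\Big).$$
Since $\nu\|u_k(T)\|_{H^1}\le \mathcal N_k$, Gronwall's lemma closes the induction.

By the equations, all derivatives of $U$ are now bounded. So $U$ extends smoothly to $T_*$, and local existence continues it further. This is a contradiction.

**Step 5: compactly supported perturbations.** Put $|\phi|_{k,j}=\sum_{i\le j}\nu^i\|\phi\|_{H^{k+i}}$, and work at $t=0$ with $|u|_{2,4}\le1$. The function $u_1$ is a linear combination of $u$, $u_x$, $\nu v_{xx}$ and $\nu r_xv_x$, with coefficients smooth in $(x,U^\nu,U^\nu_x,u)$.

By (8), $\nu^j|\partial_x^{j+2}U^\nu|\le C_j/x$. Hardy's inequality therefore gives $|u_1|_{1,3}\le C|u|_{2,4}$. The time-differentiated equation then gives $|u_2|_{0,2}\le C|u_1|_{1,3}$. Hence $\mathcal E_\nu(0)\le C|u|_{2,4}$. ∎

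## 6. Proof of Theorem 2

The viscous eigenvalue problem is
$$\lambda u+A^\nu u_x+M^\nu u=(0,\nu v_{xx}+\nu\rho^\nu_xv_x).$$
By (8), $A^\nu\to\bar A$ uniformly, and $M^\nu\to M$ boundedly and pointwise on $(0,L]$. The gains $\beta_0^\nu,\beta_L^\nu,\kappa^\nu$ converge to $\beta_0,\beta_L,\kappa$.

Solve this ODE from $(r,v,v_x)(0)=(1,-\beta_0^\nu,0)$. The eigenvalues are the zeros of the entire function
$$D_\nu(\lambda)=(v-\beta_L^\nu r-\kappa^\nu\nu v_x)(L).$$

**(a)** Let $\lambda$ be bounded. As in Step 1 of Section 5, $|u_x(x)|\le C\max_{[0,x]}|u|$. So $u$ is bounded in $C^1$. Every uniform limit as $\nu\to0$ solves the inviscid ODE with initial value $(1,-\beta_0)$. Hence $D_\nu$ converges locally uniformly to the inviscid characteristic function, which is not identically zero. Hurwitz's theorem proves (a).

**(b)** Let $\lambda_*=\Lambda(s)$, where $s$ is the zero given by Lemma 7. We study $D_\nu(\lambda/\nu)$ for $\lambda$ in a small disc around $\lambda_*$, inside the right half-plane.

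Let $s_j(x,\lambda)$ be the roots associated with $\bar a(x),\bar c(x)$, and set
$$Z_j=(\bar a+s_j)(\bar c^2r/s_j+v)-\nu v_x,\qquad j=1,2,3.$$
Since the roots are distinct, this is an invertible change of the variables $(r,v,\nu v_x)$. By the computation giving (12),
$$\nu Z_x=\big(\operatorname{diag}(\xi_1,\xi_2,\xi_3)+o(1)\big)Z,$$
uniformly in $x$ and $\lambda$.

Write $Z'=(Z_1,Z_2)$ and fix $\eta>0$. For small $\nu$, the signs of $\operatorname{Re}\xi_j$ have two consequences.

- The cone $|Z'|\le\eta|Z_3|$ is invariant for increasing $x$, and in it $|Z_3|$ grows at least like $e^{x/(C\nu)}$.
- The cone $|Z_3|\le\eta|Z'|$ is invariant for decreasing $x$, and in it $|Z'|$ decreases with $x$.

Let $Z^u$ be the solution with $Z^u(0)=(0,0,1)$, and put $n_\nu(\lambda)=Z_3^u(L)$. This function is analytic and $|n_\nu|\to\infty$. The solutions with $Z_3(L)=0$ stay in the second cone, so they are parametrized by $Z'(0)$. Our solution is the sum of one of these and $(Z_3(0)+O(\eta))Z^u$. Since $\eta$ is arbitrary,
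$$Z(L)/n_\nu=\big(0,0,(a_0+s_3)\Delta_0(s_3)|_{x=0}\big)+o(1).$$
By (13), the line $Z'=0$ corresponds to the multiples of $(r,v,\nu v_x)=(1,s_3,\bar c^2-s_3^2)$. Thus $D_\nu(\lambda/\nu)/n_\nu(\lambda)$ converges uniformly to a nonvanishing multiple of
$$\Delta_0(s_3(0,\lambda))\,\Delta_L(s_3(L,\lambda)).$$
This function has an isolated zero at $\lambda_*$, and Hurwitz's theorem proves (b).

**(c)** The eigenvalue problem is a first-order $3\times3$ ODE with three boundary conditions, so it is Fredholm of index zero. An eigenvalue $\lambda$ therefore has an adjoint eigenfunction $\psi\ne0$. In the unknown $U$, the nonlinear terms of (5) and (2) involve only $u$ and $u_x$. Hence
$$\frac d{dt}\langle u,\psi\rangle=\lambda\langle u,\psi\rangle+O(\|u\|_{C^1}^2).$$
Take $u(0)=\eta\phi$, with $\phi\in C_c^\infty(0,L)$ real and $\langle\phi,\psi\rangle\ne0$. Suppose that (3) holds. Multiply by $e^{-\lambda t}$ and integrate over $(0,\infty)$. We obtain $\eta\langle\phi,\psi\rangle=O(\eta^2)$, which is impossible as $\eta\to0$. ∎

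## 7. Proofs of the corollaries

**Corollary 3.** In [HL], $\nu=4\mu$ and
$$S_\nu=\frac{3\mu\kappa_fV}{H(3\mu+\kappa_fH)},$$
where $\kappa_f>0$ is the friction coefficient. This is smooth up to $\nu=0$, and $S_0=0$. So $\bar U$ is constant and $m_\pm=n_\pm=0$. Therefore $\omega>0$ if and only if $|\ell_0\ell_L|<1$, which is the stated inequality.

The gains of [HL] are $b_0=\beta_0/\bar H$, $b_1=\beta_L/\bar H$ and $c_1=4\kappa$. Their conditions say that the flux
$$a(c^2|r|^2+|v|^2)+2\operatorname{Re}\big(\overline v\,(c^2r-\nu v_x)\big)$$
is negative definite on the inflow boundary subspace and positive definite on the outflow one. This gives $\beta_0>0$, $\ell_0^2<\frac{c-a}{c+a}$ and $\ell_L^2<\frac{c+a}{c-a}$. So (In) holds and $\omega>0$.

If $\Delta_L$ had a zero $s\in\Sigma$, the vector $(1,s,c^2-s^2)$ would lie in the outflow subspace. Its flux is
$$a(c^2+|s|^2)+2|s|^2\operatorname{Re}s\le2|s|^2(a-c)<0,$$
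a contradiction. By the proof of Lemma 7, (Out) holds. ∎

**Corollary 4.** Inviscid stability is due to Hayat and Shang [HS1, HS2]. We include a short proof. Put $h=\bar Hr$, $q=\bar Vh+\bar Hv$ and $p=gh+\bar Vv$. The linearized equations are
$$h_t+q_x=0,\qquad v_t+p_x+\alpha_1p+\alpha_2q=0,\qquad\alpha_2=\frac{g\partial_VS_0-\bar V\partial_HS_0}{g\bar H-\bar V^2}\ge0,$$
for a smooth function $\alpha_1$. With $\phi=\exp\int_0^x\alpha_1$,
$$\partial_t\big(\phi(gh^2+2\bar Vhv+\bar Hv^2)\big)+2\partial_x(\phi pq)=-2\phi\alpha_2q^2\le0.$$
For both ranges of gains, $pq$ is a negative multiple of $r^2$ at $0$ and a positive multiple of $r^2$ at $L$. Eigenfunctions thus satisfy $\operatorname{Re}\lambda\,\|u\|^2\le-|u(0)|^2/C$.

For $|\operatorname{Re}\lambda|\le1$, Gronwall's lemma applied to $|R_\pm|$ in (6) gives $\|u\|\le C|u(0)|$, uniformly in $\operatorname{Im}\lambda$. Hence $\omega>0$.

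Condition (In) holds because $\beta_0>0$. Since $-c_L^2/a_L<-c_L<-a_L$, condition (Out) holds in the first range and fails strictly in the second. ∎

## Appendix. Local existence and uniqueness

Fix $\nu$ and rescale so that $\nu=1$. Consider admissible data that are $C^1$-close to $U^\nu$. Since $\beta_0\ne0$, the boundary conditions can be written as $\rho=\Psi_0(V)$ and $V_x=0$ at $0$. At $L$ they read either $V=\Psi(\rho)$ or $V_x=\Psi(\rho,V)$.

By Borel's lemma, there is a smooth $U^a$ that has the Taylor series at $t=0$ dictated by the equations, and satisfies $V^a_x(t,0)=0$. Let $W>0$ be smooth, with the Taylor series of $V^a$ and with $W_x(t,0)=0$. Solve successively
$$\rho_t+W\rho_x+W_x=0,\qquad\rho(t,0)=\Psi_0(W(t,0)),$$
$$V_t-V_{xx}=F:=-WW_x-(ge^\rho-W_x)\rho_x-S(x,e^\rho,W),$$
with $V_x=0$ at $0$, and $V=\Psi(\rho)$ or $V_x=\Psi(\rho,W)$ at $L$. These are scalar linear problems whose data are compatible to all orders. Their solutions are smooth and have the Taylor series of $U^a$. We iterate the map $W\mapsto V$, starting from $V^a$.

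**Linear estimates.** Give all time norms the weight $e^{-\theta t}$, with $\theta$ large. Put $[z]=\sup_x|z(\cdot,x)|_T$ and
$$P(v)=\|v_t\|_T+\|v_{xx}\|_T+\|\zeta v_{tx}\|_T+\theta^{1/2}\|\zeta v_t\|_T.$$
The following hold for functions vanishing to infinite order at $t=0$.

1. By interpolation and the parabolic trace theorem,
$$[v]+[v_x]+|v_t(\cdot,0)|_T+|v(\cdot,L)|_{H^{1/4}}\le C\theta^{-1/4}P(v).$$
2. If $z_x+(z/W)_t=h$, then $[z]\le|z(\cdot,0)|_T+C\theta^{-1/2}\|h\|_T$. To see this, multiply by $e^{-2\theta t}z$ and integrate.
3. Suppose $v_t-v_{xx}=F$, $F_t=G_x+\tilde G$ and $v_x(t,0)=0$, with Dirichlet or Neumann datum $\varphi$ at $L$. Then
$$P(v)\le C\big(\|F\|_T+|\varphi|_{H^s}+[G]+\theta^{-1/2}\|\zeta\tilde G\|_T\big),$$
where $s=3/4$ or $s=1/4$, respectively. The first two terms of $P$ are bounded by $L^2$ maximal regularity for the heat equation [LM]. For the other two, test the equation for $v_t$ against $e^{-2\theta t}\zeta^2v_t$.

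**Bounds on the iterates.** Let $P_m(W)=\sum_{k\le m}P(\partial_t^k(W-V^a))$. The function $z=W\rho_x$ satisfies
$$z_x+(z/W)_t=-W_{xx},\qquad z(t,0)=-\partial_t\Psi_0(W(t,0)),\qquad\rho_t=-z-W_x.$$
Subtract the corresponding expressions for $U^a$, and differentiate $k\le m$ times in $t$. Estimates 1 and 2 give
$$[\partial_t^k\rho_x]+[\partial_t^{k+1}\rho]\le C_m\theta^{-1/4}(1+P_m(W)).$$
Next apply estimate 3 to $\partial_t^k(V-V^a)$. Take $G=-(ge^\rho-W_x)\partial_t^{k+1}(\rho-\rho^a)$, and put all remaining terms in $\tilde G$. They satisfy $\|\zeta\tilde G\|_T\le C_m(1+P_m(W))$. Hence
$$P_m(V)\le C_m\theta^{-1/4}\big(1+P_m(W)\big).$$
In each product, at most one factor carries more than $(m+1)/2$ time derivatives. So, for $m\ge6$, the constant $C_m$ depends only on an unweighted bound for $P_{m-1}(W)$.

Take $m=6$ and $T=1/\theta$ small. Then the bound $P_6\le1$ is preserved, and the iterates stay close to the initial data. Now keep $T$ fixed and choose $\theta=\theta_m$ large. By induction on $m$, the iterates are bounded in every $P_m$.

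**Convergence.** The same three estimates, applied to differences with $k=0$, give
$$P(V-\tilde V)\le C\theta^{-1/4}P(W-\tilde W).$$
Hence the iterates converge to a solution, and smooth solutions are unique. All time derivatives of the limit $(\rho,V)$ take values in $H^1\times H^2$. The equations, read as ODEs in $x$, then show that it is smooth. ∎
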